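\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title{Optimal Wicks forms over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Wicks and Culler, a cyclically reduced word of genus $n$ in a free group arises from a Wicks form by a substitution without cancellation. Duncan and Fulthorp proved an analogue for hyperbolic groups, with error terms of total length $O(n\log n)$. We determine the true size of these errors, in both the orientable and the non-orientable case. Their total length is $O(\delta n)$, with an absolute constant, in any group with a $\delta$-hyperbolic Cayley graph, locally finite or not. In a hyperbolic group one can always use a maximal Wicks form of genus $n$, with at most $Cne^{-s/C}$ errors of length $s$ or more. This is optimal, up to the value of $C$, in every hyperbolic group which is not virtually free. In a virtually free group the errors are bounded independently of $n$.
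\end{abstract}

\section{Introduction}

Wicks \cite{W62} proved that the commutators of a free group are the conjugates of the cyclically reduced words $ABCA^{-1}B^{-1}C^{-1}$, and later treated products of two squares \cite{W73}. Culler \cite{Cul} extended this to products of any number of commutators or squares: up to cyclic permutation, a cyclically reduced word of genus $n$ is obtained, without cancellation, from one of finitely many quadratic words, the Wicks forms of genus $n$. Vdovina \cite{Vd} found corresponding forms for free products.

Quadratic equations in hyperbolic groups were studied by Ol'shanskii \cite{O89}, Lysionok \cite{Ly} and Grigorchuk and Lysionok \cite{GL}. Forms over a $\delta$-hyperbolic group $H$ were constructed by Fulthorp \cite{Fu} in the orientable case and by Duncan and Fulthorp \cite{DF} in general. Here the two occurrences of a letter $A$ are replaced by words $A_1,A_2$ satisfying $A_1=_HxA_2y$, for some error terms $x,y$. The main theorems of \cite{DF} say that an element of genus $n\ge1$ is conjugate either to a short word, or to a geodesic word described in this way with errors of total length at most
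\begin{equation}\label{eq:DF}
2(12n-6)\bigl(12\delta(\log_2(12n-6)+1)+M+4\bigr),
\end{equation}
where $M$ is the size of a ball of radius $4\delta$. The quadratic word used may have genus less than $n$, and the missing genus is then carried by further quadratic equations among the error terms. Recently Chakraborty, Choi and Nag \cite{CCN} used related forms, again with constants depending on $n$, to count elements of fixed genus.

The closest possible analogue of Culler's theorem would bound every error term independently of $n$. We show that this holds exactly when $H$ is virtually free, and we find the best substitute for all other hyperbolic groups. First, \eqref{eq:DF} can be replaced by $672\,\delta n$. This does not need a finite generating set, so it applies, for instance, to the hyperbolic Cayley graphs of relatively hyperbolic and acylindrically hyperbolic groups \cite{Os16}. Second, in a hyperbolic group the further equations can be dispensed with. A Wicks form of genus $n$ and maximal length always suffices, and the number of errors of length at least $s$ can be made at most $Cne^{-s/C}$, for all $s$ at once. Third, if $H$ is not virtually free then there is a lower bound $\lfloor ne^{-Cs}\rfloor$ of the same shape. So for cyclic geodesics in such a group the total error has order exactly $n$, and the largest error has order exactly $\log n$. We do not try to optimise $C$.

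Several of our tools are borrowed. Cutting a surface along a shortest graph goes back to \cite{O89,Ly}, and is also the basis of \cite{DF}. The division of a polygon by a chord of logarithmic length is due to Ol'shanskii \cite{O91}, and Osin \cite{Os07} used it recursively to obtain linear estimates. That the boundary of a surface of small complexity lies mostly in thin strips is the principle behind the gap theorems of Calegari and Fujiwara \cite{CF}. Our lower bound starts from a theorem of Bonk and Kleiner \cite{BK}, which Tselekidis \cite{Ts} has used to recognise virtually free groups by the slimness of their polygons.

Sections \ref{sec:hyp} to \ref{sec:forms} contain definitions and a lemma on polygons. The main results, Theorems \ref{thm:linear}, \ref{thm:decay} and \ref{thm:sharp}, are stated in Section \ref{sec:main}, and Section \ref{sec:app} gives applications. The first two theorems are proved in Section \ref{sec:proof} and the third in Section \ref{sec:sharp}.

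\section{Definitions and main results}

\subsection{Hyperbolic groups}\label{sec:hyp}

Let $H$ be a group generated by a set $X$, which may be infinite unless we say otherwise. We write $d$ for the metric of the Cayley graph $\Gamma_X(H)$, $|g|_H=d(1,g)$, and
$(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$.
Throughout, $\delta\ge1$ is an integer and all geodesic triangles in $\Gamma_X(H)$ are \emph{$\delta$-thin}: points of $[x,y]$ and $[x,z]$ at the same distance from $x$ are within $\delta$ of each other whenever this distance is at most $(y|z)_x$. For background see \cite{BH}. We use three standard consequences.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
\item\label{H2} A geodesic joining the endpoints of a path made of $a$ geodesics lies within $\delta\lceil\log_2a\rceil$ of that path.
\item\label{H3} Suppose that two geodesics have initial points within $r$, and terminal points within $r$, and that the second has length $L$. Then the point at distance $i$ along the first is within $3r+4\delta$ of the point at distance $\min\{i,L\}$ along the second.
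\end{enumerate}
(For \ref{H3}, the first point is within $r+2\delta$ of some point of the second geodesic by \ref{H2}, and the parameter of that point differs from $i$ by at most $2r+2\delta$.)

A word $w$ is \emph{$H$-minimal} if $|w|=|w|_H$, and \emph{cyclically minimal} if no shorter word is conjugate to it in $H$. All subwords of cyclic permutations of a cyclically minimal word are $H$-minimal.

If $X$ is finite then $H$ has a linear isoperimetric inequality, and a presentation whose relators have length bounded in terms of $\delta$. There are thus finitely many pairs $(H,X)$ with given $\delta$ and $|X|$, so a constant depending only on $(H,X)$ may be taken to depend only on $\delta$ and $|X|$.

\subsection{Thin polygons}

A \emph{geodesic $k$-gon} is a closed edge path in $\Gamma_X(H)$ divided into $k$ geodesic edge paths, its \emph{sides}, which may have length $0$. We picture it as the boundary of a disk and call the edges along it \emph{letters}. Write $\iota(e)$ and $\tau(e)$ for the initial and terminal vertices of a letter $e$. A \emph{pairing} is a set of disjoint pairs of letters such that no two pairs are linked on the boundary circle and, for each pair $\{e,e'\}$, the letters $e,e'$ lie on different sides and
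\[
d(\iota(e),\tau(e'))\le13\delta,\qquad d(\tau(e),\iota(e'))\le13\delta .
\]
In \cite[Lemma 2.3]{DF} the whole polygon is matched up, at distance of order $\delta\log k$. We keep the distance fixed and leave a few letters out.

\begin{lemma}\label{lem:polygon}
Every geodesic $k$-gon $P$ has a pairing with at most $16\delta k$ unpaired letters.
\end{lemma}

\begin{proof}
Suppose first that $3\le k\le15$, and divide $P$ into $k-2$ triangles by geodesic diagonals. At a corner of a triangle with Gromov product $p$, join the $i$th letters of the two adjacent sides by an arc, for each $i\le p$. The arcs can be drawn disjointly, and they miss at most three letters of each triangle. Across the diagonals they link up into paths, each of which visits a triangle at most once. The paths with both ends on $P$ define a pairing, since $k-2\le13$. Every other path starting on $P$ stops at one of the missed letters, so at most $3(k-2)$ letters are unpaired. If $k\le2$, add sides of length $0$.

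It now suffices to show that, for $k\ge8$ and $u=k-4$, there is a pairing with at most $16\delta(u-\sqrt u)$ unpaired letters. For $k\le15$ this holds because $3(k-2)\le8u\le16(u-\sqrt u)$. We continue by induction, with $k\ge16$.

Divide $P$ into three paths, each of $\lfloor k/3\rfloor$ or $\lceil k/3\rceil$ sides, and consider a geodesic triangle on their endpoints. It has three points, one on each side, which are pairwise within $\delta$. By \ref{H2} we can choose a side in each of the three paths, and a vertex on each chosen side, so that these vertices are pairwise at distance at most
\[
\delta+2\delta\lceil\log_2(k/3)\rceil+1\le2\delta(\log_2(k/3)+2)\le\tfrac83\delta\sqrt u .
\]
Split the chosen sides at these vertices. The vertices divide $P$ into three paths with $k+3$ sides altogether. The one with most sides has $b$ of them, where $(k+3)/3\le b\le(2k+2)/3$. A geodesic $\gamma$ joining its endpoints divides $P$ into a $(u_1+4)$-gon and a $(u_2+4)$-gon, with $u_1=b-3$ and $u_2=k-1-b$. Thus $u_1+u_2=u$ and $u_i\ge(u-2)/3$. As $u\ge12$, we get $u_i\ge4$ and $u_i\ge u/4$, so
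$\sqrt{u_1}+\sqrt{u_2}\ge\frac12(1+\sqrt3)\sqrt u\ge\frac43\sqrt u$.

Pair the two smaller polygons by induction, and discard the pairs involving letters of $\gamma$. What remains is a pairing of $P$, and the number of unpaired letters is at most
\[
16\delta\bigl(u-\tfrac43\sqrt u\bigr)+2|\gamma|\le16\delta(u-\sqrt u).\qedhere
\]
\end{proof}

\subsection{Surfaces and genus}

Let $1\ne h\in H$. The \emph{orientable genus} of $h$ is the least $n$ such that $h$ is a product of $n$ commutators. Its \emph{non-orientable genus} is the least $n\in\frac12\ZZ$ such that $h$ is a product of $2n$ squares. Accordingly a cross-cap has genus $1/2$, and a connected surface of genus $g$ with $t$ boundary components has $\chi=2-2g-t$. A statement about ``genus'' is to be read twice: once for orientable genus and orientable surfaces, and once for non-orientable genus and non-orientable surfaces.

An \emph{$H$-surface} is a compact surface $S$ without closed components, together with a finite set of marked points meeting every boundary component, and a \emph{label} $\lambda(p)\in H$ for each path $p$ between marked points. Labels are multiplicative and invariant under homotopy relative to endpoints. The \emph{length} of $p$ is $|\lambda(p)|_H$. If the marked points are the vertices of a cell decomposition, this amounts to labelling the directed edges so that the product around every face is $1$, as in a van Kampen diagram. Hence $H$-surfaces can be cut along arcs between marked points, and glued along equally labelled arcs. We may forget marked points, and we may add a new one by giving any label to one path leading to it from an old one.

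The marked points divide $\partial S$ into \emph{boundary edges}. To \emph{relabel} $S$ is to change $\lambda$ and the interior marked points while keeping the labels of the boundary edges. A boundary component \emph{reads} the word $F$ if its edges are labelled by the letters of $F$ in cyclic order, possibly interspersed with \emph{blank} edges labelled $1$. Blank edges may be inserted at will, and we use them to separate arcs with a common endpoint.

A connected $H$-surface with one boundary component, which reads $F$, is said to \emph{span} $F$. By the standard presentations of surface groups, if $F$ is conjugate to $h$ then the genus of $h$ is the least genus of a surface spanning $F$.

\subsection{Wicks forms and their extensions}\label{sec:forms}

A word is \emph{quadratic} if each of its letters occurs exactly twice, with exponents $\pm1$. Its genus is that of the closed surface obtained by writing it around a disk and identifying equally labelled edges. A \emph{Wicks form} is a cyclically reduced quadratic word which, as a cyclic word, has no disjoint subwords $AB$ and $(AB)^{\pm1}$ of length two. Apart from $A^{\pm2}$, this means that the boundary of the disk becomes a graph with all degrees at least $3$. A Wicks form of genus $n$ has length at most $K(n)=\max\{2,12n-6\}$, and is \emph{maximal} if equality holds.

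It is convenient to describe the extensions of \cite[Sections 2.5 and 2.6]{DF} through the surfaces that they define.

\begin{definition}
A \emph{band} in a connected $H$-surface $\Sigma$ is an embedded rectangle, with corners at marked points, which meets $\partial\Sigma$ exactly in two opposite \emph{sides}. Its other two sides are called its \emph{ends}. A \emph{band system} is a finite set of disjoint bands, and its \emph{regions} are the closures of the components of the complement. The system is \emph{reduced} if every region which is a disk contains at least three ends, or contains both ends of one band. It \emph{covers} the letters lying on the sides of its bands.
\end{definition}

A disk region containing the two ends of one band and no others occurs only when $\Sigma$ is an annulus or a M\"obius strip. In any other reduced system with $b\ge1$ bands there are at most $2b/3$ disk regions, so $\chi(\Sigma)\le2b/3-b$. Hence a reduced system has at most $K(n)$ ends when $\chi(\Sigma)=1-2n$.

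\begin{definition}
A \emph{form} for a word $F$ is a surface spanning $F$, with a reduced band system which covers every letter. Its \emph{genus} is that of the surface, and its \emph{length} is the sum of the lengths of the ends. It is \emph{maximal} if every region is a disk with three ends, or if there is a single band and the only region is a disk.
\end{definition}

Give each band a name and a direction. Reading the names along the boundary produces a quadratic word $U$. A cyclic permutation of $F$ is then, letter for letter, the result of replacing the two occurrences of each letter $A$ of $U$ by the words $A_1,A_2$ on the sides of the band $A$. These words may be empty, and they satisfy $A_1=_HxA_2y$, where $x$ and $y$ label the ends. So the ends are the error terms of the introduction.

In the language of \cite{DF}, a form for a cyclically minimal word is an extension of $U$, of the same length, whose Hamiltonian cycle is labelled $F$. The regions give the joint extensions at the vertices. (The theorems of \cite{DF} state the equality of $F$ with this label in $H$, but their construction gives equality of words, as here.) In a maximal form of genus $n$ the word $U$ is a maximal Wicks form of genus $n$, and the extension has genus $0$: the error terms at each vertex simply have product $1$.

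\subsection{The main theorems}\label{sec:main}

\begin{theorem}\label{thm:linear}
Let $X$ be finite or infinite. Let $h\neq1$ have genus $n$ and let $F$ be any cyclically minimal word conjugate to $h$. Then some surface of genus $n$ spanning $F$ has a reduced band system whose ends have length at most $13\delta$ and which covers all but at most $516\,\delta n$ letters. Moreover, either $|F|\le516\,\delta n$, or $F$ has a form of genus $n$ and length at most $672\,\delta n$.
\end{theorem}

In the next two theorems $C\ge1$ is a constant depending only on $\delta$ and $|X|$.

\begin{theorem}\label{thm:decay}
Let $X$ be finite. Let $h\ne1$ have genus $n$ and let $F$ be any cyclically minimal word conjugate to $h$. Then $F$ has a maximal form of genus $n$ in which, for every $s\ge0$, at most
\[
Cne^{-s/C}
\]
ends have length at least $s$. In particular the form has length at most $C^2n$, and every end has length at most $C\log(Cn)$.
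\end{theorem}

Conversely a word with a form of genus $n$ has genus at most $n$. So the genus of $h$ is the least $n$ for which a form as in Theorem \ref{thm:decay} exists.

\begin{theorem}\label{thm:sharp}
Let $X$ be finite.
\begin{enumerate}[(i)]
\item\label{it:vf} If $H$ is virtually free then every non-empty cyclically minimal word of genus $n$ has a maximal form of genus $n$ whose ends all have length at most $C$.
\item\label{it:nvf} Suppose that $H$ is not virtually free. Let $D>0$ and $n\ge4$, with $n\in\ZZ$ in the orientable case and $n\in\frac12\ZZ$ in the non-orientable case. Then there is $h\in H$ of genus $n$ with the following property. In any form of genus $n$, for any cyclically minimal word conjugate to $h$, either some end has length greater than $D$, or for every $s\ge1$ at least
\[
\lfloor ne^{-Cs}\rfloor
\]
ends have length at least $s$.
\end{enumerate}
\end{theorem}

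Part \ref{it:nvf} applies to all forms, maximal or not. With $D=n$ it gives elements for which every such form has length at least $\lfloor ne^{-C}\rfloor$ and an end of length at least $\lfloor(\log n)/C\rfloor$. Thus a hyperbolic group has forms with ends bounded independently of the genus if and only if it is virtually free.

The theorems of \cite{DF} also bound an element $R$ with $h=_HRFR^{-1}$, by $|h|/2+2\delta$ in one case and by $|h|/2+O(\delta\log n+M)$ in the other. For our prescribed word $F$ there is a bound independent of $n$. It applies to every cyclic permutation of $F$, since these are all cyclically minimal.

\begin{proposition}\label{prop:R}
Let $F$ be a cyclically minimal word conjugate to $h$. Then $h=_HRFR^{-1}$, where $|R|\le|h|_H/2+3\delta+1$ if $|F|>3\delta+1$. If $|F|\le3\delta+1$ and $X$ is finite, one can take $|R|\le|h|_H/2+2\delta+M+1$.
\end{proposition}

\section{Applications}\label{sec:app}

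In this section $X$ is finite.

\subsection{Forms for commutators and squares}

Four forms for commutators and two for squares are listed in \cite[Section 3]{DF}. If empty subwords and a larger constant are allowed, then one of each suffices, and it applies to every cyclically minimal representative.

\begin{corollary}
A cyclically minimal word is a commutator in $H$ if and only if it has a cyclic permutation $A_1B_1C_1A_2^{-1}B_2^{-1}C_2^{-1}$ with
\[
A_1=_H\xi_1A_2\eta_1,\quad B_1=_H\eta_2B_2\xi_2,\quad C_1=_H\xi_3C_2\eta_3,\quad \xi_1\xi_2\xi_3=_H\eta_1\eta_2\eta_3=_H1,
\]
where $\sum(|\xi_i|+|\eta_i|)\le C^2$. It is a square if and only if it has a cyclic permutation $A_1A_2$ with $A_1=_H\xi A_2\xi$ and $|\xi|\le C^2$.
\end{corollary}

\begin{proof}
Up to renaming, the only maximal Wicks forms concerned are $ABCA^{-1}B^{-1}C^{-1}$ and $A^2$. The stated relations are those of their bands and regions, so Theorem \ref{thm:decay} applies.
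\end{proof}

\subsection{Short lifts to the free group}

\begin{corollary}
If $h\ne1$ has genus $n$ in $H$, then $h$ is conjugate in $H$ to a word of length at most $|h|_H+6C^2n$ which has genus $n$ in the free group on $X$.
\end{corollary}

\begin{proof}
Take the form of Theorem \ref{thm:decay}, with Wicks form $W$. Choose a marked point on the boundary of each region $v$, and let $\ell(v)$ be the total length of the ends in $v$. For a band $A$ from $v$ to $v'$, let $\theta(A)$ be an $H$-minimal word for the label of the path through $A$ between the chosen points. Then $|\theta(A)|\le|A_i|+\ell(v)+\ell(v')$ for $i=1,2$, so $|\theta(W)|\le|F|+6\sum_v\ell(v)$. The loop labelled $\theta(W)$ is freely homotopic to the boundary, so $\theta(W)$ is conjugate to $h$. Its genus in the free group is at most that of $W$ and at least that of $h$.
\end{proof}

\subsection{Quadratic tuples}\label{sec:tuples}

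Let $F=(F_1,\dots,F_t)$ be a tuple of non-empty cyclically minimal words. A connected $H$-surface \emph{spans} $F$ if it has $t$ boundary components and these read $F_1,\dots,F_t$, in the directions induced by an orientation if the surface is orientable. The \emph{genus} $g$ of $F$ is the least genus of such a surface. It is the least $g$ for which the equation
\[
\prod_{i=1}^tv_i^{-1}F_iv_i\prod_{j=1}^g[x_j,y_j]=1,\qquad\text{respectively}\qquad
\prod_{i=1}^tv_i^{-1}F_iv_i\prod_{j=1}^{2g}z_j^2=1\quad(g>0),
\]
has a solution in $H$. Forms for tuples are defined as before.

\begin{theorem}\label{thm:tuples}
The first assertion of Theorem \ref{thm:linear}, Theorem \ref{thm:decay} and Theorem \ref{thm:sharp}\ref{it:vf} hold for a $t$-tuple of genus $g$, with surfaces of genus $g$ and with $n=g+(t-1)/2$ in the bounds.
\end{theorem}

We give the proofs of those three statements in this generality. Note that the spanning surface has $\chi=1-2n$ in all cases, and that $n\ge1/2$.

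\section{Proof of Theorems \ref{thm:linear} and \ref{thm:decay}}\label{sec:proof}

We cut a spanning surface open along a shortest graph and apply Lemma \ref{lem:polygon}. This gives Theorem \ref{thm:linear}, and also a triangulation with only $O(n)$ triangles away from the boundary. Minimality of the genus then forces the number of triangles to decay exponentially with their distance from the boundary, and a maximal form can be read off from the triangulation.

\subsection{Shortest cuts}\label{sec:cuts}

Let $S$ be a connected $H$-surface whose boundary edges are all labelled by letters. Suppose that $m\ge0$ of the marked points on $\partial S$ are called \emph{corners}, and that every boundary arc with no corner in its interior, including one which closes up, reads an $H$-minimal word. In particular $m\ge1$ if $S$ is a disk. Put
\[
k=6(1-\chi(S))+2m,\qquad r=13\delta .
\]

A \emph{cut} is a graph $\Gamma\subset S$ which contains $\partial S$ and whose complement is an open disk. Its vertices are marked points and include the corners. Its \emph{length} is the sum of the lengths of its \emph{interior} edges, those not in $\partial S$. Relabel $S$ and choose $\Gamma$ so that this length is as small as possible. Deleting an edge at a vertex of degree $1$, or merging the edges at a vertex of degree $2$, does not increase length. So we may assume that all vertices other than corners have degree at least $3$. If $\Gamma$ has $v$ vertices and $e$ edges then $v-e+1=\chi(S)$ and $2e\ge3v-m$, whence $2e\le k$.

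Spell out each interior edge as an $H$-minimal word. Cutting $S$ along $\Gamma$ then gives a disk bounded by a geodesic polygon $P$ with at most $k$ sides. Each edge of $\Gamma$ in $\partial S$ gives one \emph{boundary side}, and each interior edge gives two \emph{interior sides}. The first part of the next lemma is a variant of \cite[Lemma 4.1]{DF}.

\begin{lemma}\label{lem:surgery}
Let $\alpha,\alpha'$ be the two sides coming from an interior edge $A$, where $\alpha$ reads $a_1\cdots a_L$. Let $x$ be the vertex at distance $i$ along $\alpha$, with $r<i<L-r$. Suppose that $d(x,y)\le r$ for a vertex $y$ of a side other than $\alpha$. Then $y$ is an interior point of $\alpha'$, the polygon reads $AUA^{-1}V$ for some $U,V$, and $|c_i|_H\le2r$, where
\[
c_j=(a_{j+1}\cdots a_L)\,U\,(a_{j+1}\cdots a_L)^{-1}.
\]
Moreover $c_0,\dots,c_L$ are distinct elements of $H$.
\end{lemma}

\begin{proof}
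A chord from $x$ to $y$ has length at most $r$ and divides the disk in two. Its endpoints divide $A$ into subarcs. If one of these has different disks on its two sides, then replacing it by the chord gives another cut, so the subarc has length at most $r$.

If $y$ is not interior to $\alpha'$, then $\alpha'$ lies in one disk while the two parts of $\alpha$ lie in different disks. One of these parts is then such a subarc, which is impossible. So $y$ is interior to $\alpha'$, at position $i'$ on $A$, say.

If $P$ reads $AUAV$, then the two disks are bounded by the chord together with $A_{[i,L]}UA_{[0,i']}$ and $A_{[i',L]}VA_{[0,i]}$ respectively. So $A_{[0,i]}$ is such a subarc if $i\le i'$, and $A_{[i,L]}$ is one if $i\ge i'$. This is again impossible. Hence $P$ reads $AUA^{-1}V$. Now the subarc between $i$ and $i'$ has different disks on its two sides, so $|i-i'|\le r$ and $|c_i|_H\le2r$.

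Finally, suppose that $c_j=c_l$ with $j<l$. Replacing the label of $A$ by $a_1\cdots a_ja_{l+1}\cdots a_L$ does not change the value of $AUA^{-1}$. It therefore defines a relabelling of $S$ with a shorter cut, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bands}
The disk bounded by $P$ contains at most $2k$ rectangles with disjoint interiors, each running between two different boundary sides and having ends of length at most $r$, which cover all but at most $43\delta k$ letters of $\partial S$. If $X$ is finite then the interior sides of $P$ have total length at most $(43\delta+M')k$, where $M'$ is the size of a ball of radius $2r$ in $H$.
\end{lemma}

\begin{proof}
Take a pairing from Lemma \ref{lem:polygon}. Call a letter of an interior side \emph{central} if its initial vertex is more than $r$ from both endpoints of the side. Each interior side has at most $2r+1\le27\delta$ other letters. By Lemma \ref{lem:surgery} no central letter is paired with a boundary letter, and if $X$ is finite then each side has at most $M'$ paired central letters. This proves the last assertion. It also shows that all but at most $43\delta k$ boundary letters are paired with boundary letters.

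The pairs between two given boundary sides are nested, so if there are any they span a rectangle with ends of length at most $r$. Since pairs are unlinked, these rectangles can be drawn with disjoint interiors. They correspond to the edges of a simple outerplanar graph on at most $k$ vertices, so there are at most $2k$ of them.
\end{proof}

\subsection{Construction of a form}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\Sigma$ span $F$, with $\chi(\Sigma)=1-2n$. By cyclic minimality Section \ref{sec:cuts} applies with $m=0$ and $k=12n$. Insert blank edges so that the rectangles of Lemma \ref{lem:bands} become disjoint bands, which miss the vertices and interior edges of $\Gamma$. They cover all but at most $516\,\delta n$ letters.

Suppose that a region $Z$ is a disk with only one end. The graph $\Gamma\cap Z$ has no cycle, since $\Sigma\setminus\Gamma$ is connected. Its only leaves are the two endpoints of that end, and all vertices of $\Gamma$ have degree at least $3$. So it is an arc containing no vertex of $\Gamma$. Both sides of the adjacent band then lie in the same side of $P$, a contradiction.

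Whenever a region is a disk with exactly two ends, belonging to different bands, merge it with these bands to make a single band. This creates no new ends and uncovers no letters. We arrive at a reduced system, which proves the first assertion.

Now let $F$ be a single word with $|F|>516\,\delta n$, so that there is at least one band. Fix a direction on $\partial\Sigma$ and prolong each side of each band over the uncovered letters which follow it. Each such letter lengthens one end by at most $1$. The result is a form of length at most $13\delta K(n)+516\,\delta n\le672\,\delta n$.
\end{proof}

\subsection{Triangulations}

From here to the end of Section \ref{sec:decay}, $X$ is finite and $C_0,C_1,\dots$ depend only on $(H,X)$. A \emph{$\rho$-triangulation} of an $H$-surface presents it as a union of triangles glued in pairs along edges, with the marked points as vertices and with every edge of length at most $\rho$. Loops and multiple edges are allowed. A triangle is \emph{inner} if none of its edges is a boundary edge.

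Fix a finite presentation of $H$ on $X$, and an integer $\rho\ge44\delta$ which is at least the length of each relator. Then a disk with $p$ boundary edges, whose labels have length at most $\rho$ and product $1$, has a $\rho$-triangulation with at most $C_0p$ triangles. To see this, spell out the labels, take a van Kampen diagram of linear area, thicken it to a disk using edges labelled $1$, and triangulate each cell.

\begin{lemma}\label{lem:triang}
Let $S$ and $k$ be as in Section \ref{sec:cuts}. After relabelling, $S$ has a $\rho$-triangulation with at most $C_1k$ inner triangles.
\end{lemma}

\begin{proof}
By \ref{H3} each rectangle of Lemma \ref{lem:bands} can be triangulated by chords between its two sides, of length at most $3r+4\delta+1\le\rho$, so that every triangle has a boundary edge. The rest of the disk bounded by $P$ consists of disks. Their boundary edges are uncovered letters of $\partial S$, letters of interior sides, interior sides of length $0$, and ends of rectangles. By Lemma \ref{lem:bands} there are at most $(86\delta+M'+5)k$ of these. Triangulate the disks as above.
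\end{proof}

The following area estimate is the counterpart of one of Gromov for negatively curved manifolds; see Arenas and Wise \cite{AW}, who treat hyperbolic groups with constants depending on the surface.

\begin{corollary}\label{cor:area}
Let $S$ be a connected $H$-surface with $\ell$ boundary edges, each of length at most $\rho$. After relabelling, $S$ has a $\rho$-triangulation with at most $C_2(\ell+|\chi(S)|)$ triangles.
\end{corollary}

\begin{proof}
Subdivide each boundary edge so that it reads a non-empty word of length at most $\rho$, and make every marked point on the boundary a corner. Lemma \ref{lem:triang} applies with $m\le\rho\ell$, and at most $m$ triangles are not inner. Along each subdivided edge attach a fan of fewer than $\rho$ triangles, to restore the original boundary edge.
\end{proof}

The \emph{depth} of a vertex of a triangulation is the least number of edges in a path from it to the boundary. The depth of a triangle is the least depth of its vertices.

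\begin{lemma}\label{lem:extract}
Let $\Sigma$ span $F$ and have a $\sigma$-triangulation, for some $\sigma$. Then $\Sigma$ carries a maximal form whose ends can be assigned to triangles, at most three to each, so that an end assigned to a triangle of depth $j$ has length at most $(2j+3)\sigma$.
\end{lemma}

\begin{proof}
For each interior vertex choose an edge to a vertex of smaller depth. These edges make up a forest, each tree of which meets $\partial\Sigma$ in one point, its root. Collapsing each tree to its root does not change the surface up to homeomorphism. Every remaining interior edge becomes an arc between marked points of $\partial\Sigma$, homotopic to that edge prolonged at both ends through the forest. For an edge of a triangle of depth $j$, this arc has length at most $(2j+3)\sigma$.

The arcs cut $\Sigma$ into disks, one for each triangle. The dual graph is a deformation retract of $\Sigma$ with all degrees at most $3$. Repeatedly delete its vertices of degree $1$, to leave a graph $G$.

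If $\chi(\Sigma)<0$ then $G$ is a subdivision of a cubic graph. A vertex of degree $3$ corresponds to a disk bounded by three arcs and containing no boundary edge. Take these disks as regions. Each edge of the cubic graph, with the deleted trees attached to it, corresponds to a union of disks which is a band once blank edges are inserted. (If it is a single edge of $G$, thicken the dual arc to a band with blank sides.) These bands cover every letter.

If $\chi(\Sigma)=0$ then $G$ is a circle. Thicken one arc dual to an edge of $G$ to a region, and take the rest of $\Sigma$ as the band.
\end{proof}

\subsection{Exponential decay}\label{sec:decay}

\begin{lemma}\label{lem:genus}
A word $w$ representing an element of $[H,H]$ is a product of at most $C_3|w|$ commutators in $H$. A word $w$ representing a product of squares is a product of at most $C_3|w|$ squares in $H$.
\end{lemma}

\begin{proof}
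In the first case the vector of exponent sums of $w$ lies in the subgroup of $\ZZ^X$ spanned by those of the relators. Fix a basis of this subgroup, represented by words which are trivial in $H$. Multiplying $w$ by powers of these words, we make all exponent sums zero while increasing the length by at most a constant factor. A word of length $L$ with zero exponent sums is a product of at most $L/2$ commutators, by induction using $xux^{-1}v=(xux^{-1}u^{-1})uv$.

In the second case we similarly make all exponent sums even. We then use also the identity $xuxv=(xu)^2u^{-1}v$, and the fact that a commutator is a product of three squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Among all $\rho$-triangulated surfaces of least genus spanning $F$, choose $\Sigma$ with fewest inner triangles. Let $a_j$ be the number of triangles of depth at least $j$. Triangles of positive depth are inner, so $a_1\le12C_1n$ by Lemma \ref{lem:triang}.

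Fix $j\ge2$ with $a_j>0$. Glue the triangles of depth at least $j$ to each other along the edges which they share in $\Sigma$, making no further identifications of vertices. This gives an $H$-surface $S$, possibly disconnected. Let $\ell$ be its number of boundary edges. Each of them is an edge of a triangle of depth $j-1$, so
\begin{equation}\label{eq:level}
\ell\le3(a_{j-1}-a_j).
\end{equation}
The other triangles form an $H$-surface $T$ in the same way, and $\Sigma$ is recovered by gluing the boundary edges of $S$ to $T$. If we glue in instead any $H$-surface $S'$ with the same labelled boundary as $S$, we obtain an $H$-surface $\Sigma'$ with the same boundary as $\Sigma$, and
\[
\chi(\Sigma')-\chi(\Sigma)=\chi(S')-\chi(S).
\]
We do this twice.

First we bound $-\chi(S)$. Let $w$ be the product of words representing the labels of the boundary components of $S$, read with the induced orientation if $\Sigma$ is oriented. We may take $|w|\le\rho\ell$. The element $w$ lies in $[H,H]$ if $\Sigma$ is orientable, and is a product of squares in any case. By Lemma \ref{lem:genus} there is a connected $H$-surface $S'$ with the same boundary as $S$ and genus at most $C_3\rho\ell+1$. It is compatibly oriented if $\Sigma$ is orientable. Otherwise we make it non-orientable, by adding a trivial square if necessary. Then $\Sigma'$ is connected, spans $F$, and is orientable exactly when $\Sigma$ is. As $\Sigma$ has least genus,
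\[
-\chi(S)\le-\chi(S')\le C_4\ell .
\]

Next let $S'$ be obtained by applying Corollary \ref{cor:area} to each component of $S$. There are at most $\ell$ components, each with $\chi\le1$, so $S'$ has at most $C_2(3\ell-\chi(S))\le C_5\ell$ triangles. This time $\Sigma'$ is homeomorphic to $\Sigma$. All the triangles removed are inner, so the choice of $\Sigma$ gives $a_j\le C_5\ell$.

Together with \eqref{eq:level} this shows that $a_j\le\mu a_{j-1}$, where $\mu=3C_5/(1+3C_5)<1$. Hence $a_j\le12C_1n\mu^{j-1}$ for all $j\ge1$. In the maximal form given by Lemma \ref{lem:extract}, at most $3a_j$ ends have length greater than $(2j+1)\rho$, and there are $K(n)\le12n$ ends in all. This gives the bound $Cne^{-s/C}$ for a suitable $C$. Summing it over the integers $s\ge1$ bounds the length by $C^2n$, and the bound is less than $1$ when $s>C\log(Cn)$.
\end{proof}

\subsection{The length of the conjugator}

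\begin{proof}[Proof of Proposition \ref{prop:R}]
When $X$ is finite, conjugate $H$-minimal words $h_1,h_2$ have a conjugator of length at most $\frac12(|h_1|+|h_2|)+M+1$ (see \cite{GL} or \cite[Lemma 2.2]{DF}). This deals with the case $|F|\le3\delta+1$.

Let $|F|>3\delta+1$. Choose $p\in H$ of least length such that $h=pF_0p^{-1}$ for some cyclic permutation $F_0$ of $F$, and put $q=pF_0=hp$. If $v$ is a vertex of the geodesic from $p$ to $q$ labelled $F_0$, then $v$ and $h^{-1}v$ also conjugate a cyclic permutation of $F$ to $h$. So $d(1,v)$ and $d(h,v)$ are at least $|p|_H$. Thinness now gives $(1|q)_p\le\delta+\frac12$ and $(h|p)_q\le\delta+\frac12$. Hence $(1|p)_q=|F|-(1|q)_p>2\delta+\frac12$, and \ref{H1} forces $(1|h)_q\le2\delta+\frac12$. Therefore
\[
|h|_H=2|p|_H+|F|-2(1|q)_p-2(1|h)_q\ge2|p|_H+|F|-6\delta-2 .
\]
Finally, $F$ is conjugate to $F_0$ by a word of length at most $|F|/2$.
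\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Throughout this section $X$ is finite.

\subsection{Virtually free groups}

We use tracks in the sense of Dunwoody \cite{Du}. The following lemma deals with the torsion.

\begin{lemma}\label{lem:torsion}
Let $Z_0$ be a finite set of elements of finite order in $H$. There is a constant $\sigma$ with the following property. Let $Q$ be a connected $H$-surface, each of whose boundary components is a single edge with label in $Z_0^{\pm1}$. After relabelling, $Q$ has a $\sigma$-triangulation with at most $\sigma$ interior vertices.
\end{lemma}

\begin{proof}
Assume that $Z_0=Z_0^{-1}$, and choose $q\ge1$ with $c^q=1$ for all $c\in Z_0$. Direct the boundary components of $Q$, using an orientation of $Q$ if there is one. The \emph{type} of $Q$ is the vector $(2g,(m_c)_{c\in Z_0})$, where $g$ is the genus and $m_c$ is the number of components labelled $c$. The type and the orientability determine the surface, with its directed and labelled boundary, up to homeomorphism.

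Sort the surfaces $Q$ into finitely many classes according to their orientability, the parity of $2g$, the residues of the $m_c$ modulo $q$, and the set of $c$ with $m_c=0$. By Dickson's lemma, the set of types in each class has finitely many minimal elements in the coordinatewise order. Fix a triangulated $H$-surface for each of them.

The type of any $Q$ dominates that of one of these fixed surfaces $Q_0$, in the same class. For each $c$ which occurs, glue to one boundary component of $Q_0$ labelled $c$ an orientable surface having $1+qj$ further boundary components, all labelled $c$. Since $c^{qj}=1$, such a surface exists for every $j\ge0$ and every genus, with all its labels in $\langle c\rangle$. It can be triangulated without interior vertices. With suitable values of $j$ and of the genera we obtain a relabelling of $Q$. It has at most $|Z_0|$ more interior vertices than $Q_0$, and its edge labels lie in a fixed finite set.
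\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\ref{it:vf}]
By \cite{KPS}, $H$ acts on a locally finite tree $T$ with finite vertex stabilisers and without inversions. Fix a vertex $o$ and put $j_0=\max_{x\in X}d_T(o,xo)$. The set $Z=\{g:d_T(o,go)\le2j_0\}$ is finite.

Triangulate a surface $\Sigma$ of least genus spanning $F$. On an edge labelled $g$ place one point for each edge of the geodesic $[o,go]$. The three sides of a triangle correspond to the sides of a tripod in $T$, so these points can be joined in pairs by disjoint arcs in each triangle. We obtain a family $\mathcal T$ of disjoint arcs and circles in $\Sigma$. In the universal cover, each complementary component of the preimage of $\mathcal T$ determines a vertex of $T$, and adjacent components determine adjacent vertices. So if a path between vertices of the triangulation crosses $\mathcal T$ at most $2j_0$ times, its label is in $Z$.

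Mark the endpoints of the arcs of $\mathcal T$. In each boundary edge let the first segment keep the letter and let the others be blank. Forget the interior marked points and cut $\Sigma$ along the arcs of $\mathcal T$, but not along the circles.

Consider a path between marked points which runs along a boundary component of a piece, any number of times around. It can be pushed off $\mathcal T$, and each of its endpoints can be joined to an original vertex by a path with label $1$ and at most $j_0$ crossings. So its label is in $Z$. In particular the label of the whole component lies in $Z_0=\{c:\langle c\rangle\subset Z\}$, a finite set of elements of finite order.

In each piece, cut off a fan of triangles from one marked point of each boundary component, so as to leave a single edge in place of that component. The edges of the fans have labels in $Z$. Apply Lemma \ref{lem:torsion} to what remains of the piece. All boundary vertices of the pieces lie on $\partial\Sigma$. We therefore obtain a triangulation of $\Sigma$ in which the lengths of the edges and the depths of the vertices are bounded in terms of $(H,X)$. Lemma \ref{lem:extract} completes the proof.
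\end{proof}

Theorem \ref{thm:tuples} is now also proved.

\subsection{Construction of the element $h$}

Assume from now on that $H$ is not virtually free. We use two known results.
\begin{enumerate}[(a)]
\item There is a quasi-isometric embedding $\phi$ of the hyperbolic plane $\HH^2$ in $\Gamma_X(H)$ \cite{BK}.
\item\label{it:DGO} $H$ has a finite normal subgroup $E$ and an undistorted subgroup $\Phi\times E$, with $\Phi$ free on two generators $a,b$, such that $\Phi E\cap g\Phi Eg^{-1}$ is finite whenever $g\notin\Phi E$ \cite[Theorems 2.24 and 4.31, Proposition 4.33]{DGO}.
\end{enumerate}
We shall build a surface in which many boundary points are far from the rest of the boundary, and then show that any form with bounded ends must lie on essentially this surface. Constants $c_1,c_2,\dots$ depend only on $(H,X)$. Fix $n\ge4$ and $D$. We may assume that $D$ is at least the bound which Theorem \ref{thm:decay} gives for the ends in genus at most $n$.

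For an integer $q\ge1$ let $\Pi_q$ be the ideal polygon in the Poincar\'e disk with vertices $e^{\pi ij/2^q}$, $0\le j\le2^q$. One side is a diameter. Call it the \emph{special side}, and call the origin its \emph{special point}, of \emph{rank} $q$. The distance $r_q$ from this point to each of the other sides satisfies $\cosh r_q=1/\sin(\pi/2^{q+1})\ge2^{q-1}$, so $r_q\ge(q-1)\log2$.

Take $\lfloor n4^{-q}\rfloor$ copies of $\Pi_q$ for each $q$, and glue them in a chain along non-special sides. The result has at most $\sum_qn4^{-q}(2^q+1)<4n$ sides. Attach ideal triangles along non-special sides to obtain an ideal polygon in $\HH^2$ with exactly $4n$ vertices $\zeta_j$, indexed cyclically. A special point of rank $q$ is still at distance at least $(q-1)\log2$ from every side but its own.

Let $\xi_j\in\partial H$ be the image of $\zeta_j$ under $\phi$. There are disjoint open neighbourhoods $O_j$ of the $\xi_j$ with the following property.
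\begin{itemize}
\item[$(*)$] If $x$ is a special point of rank $q$ on the side $(\zeta_j,\zeta_{j+1})$, then $\phi(x)$ is within $c_1$ of every geodesic from $O_j$ to $O_{j+1}$, and at distance at least $q/c_1-c_1$ from every geodesic from $O_i$ to $O_{i+1}$ with $i\ne j$.
\end{itemize}
Indeed, for geodesics between the points $\xi_j$ themselves this is stability of quasi-geodesics. Geodesics whose endpoints converge to two distinct points subconverge to a geodesic between these points. So the estimates persist on small neighbourhoods, after increasing $c_1$ by $1$.

Let $W$ be $[A_1,A_2]\cdots[A_{2n-1},A_{2n}]$ in the orientable case and $A_1^2\cdots A_{2n}^2$ in the non-orientable case. It is the boundary word of a surface $\Sigma_0$ of genus $n$, made of one disk and $2n$ handles. Leaving the disk along a handle reads a symbol $A_i^{\pm1}$. List these $4n$ symbols as $Y_j$, in cyclic order around the disk. For a large integer $N$ put
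\[
w_i=ab^{iN+1}ab^{iN+2}\cdots ab^{iN+N},\qquad \theta(A_i)=p_iw_iq_i^{-1},\qquad h=\theta(W).
\]
Here $p_i,q_i\in H$ are chosen, independently of $N$, so that $\theta(Y_j)$ converges to a point of $O_j$ as $N\to\infty$, for each $j$. This is possible because $w_i$ and $w_i^{-1}$ converge to the boundary points $ab^\infty$ and $b^{-\infty}$, and every orbit in $\partial H$ is dense.

Below, $N$ is sufficiently large and $F$ is any cyclically minimal word conjugate to $h$. The notation $O(\cdot)$ allows dependence on $n$, $D$ and the choices above, but not on $N$, on $F$ or on a form for $F$.

The elements $\theta(Y_j)$ converge to distinct boundary points, so their mutual Gromov products are $O(1)$ while their lengths tend to infinity. Also $\Phi$ is undistorted. By the local-to-global principle, every reduced word in the $A_i$, spelled out using $\theta$, labels a quasi-geodesic with constants $O(1)$. In particular $|F|\to\infty$. The periodic path reading $F$ is an $|F|$-local geodesic, and so a quasi-geodesic with constants depending only on $\delta$ \cite[III.H.1.13]{BH}. Translated so as to be $h$-invariant, it lies at Hausdorff distance $O(1)$ from the periodic path reading $\theta(W)$.

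Write the cyclic word $\theta(W)$ in the symbols $p_i,q_i,a,b$, and call the places between symbols \emph{stations}. By the last paragraph, each station $v$ is joined to a position $\bar v$ in the cyclic word $F$ by an element $z_v$ of length $O(1)$. The map $v\mapsto\bar v$ is a quasi-isometry of circles with constants $O(1)$, and preserves cyclic order up to an error $O(1)$. So, up to $O(1)$ letters, $F$ consists of $4n$ \emph{stretches}, one for each occurrence of a word $w_i^{\pm1}$.

For a path $\gamma$ from $\bar v$ to $\bar v'$ in a surface spanning $F$, call $z_v\lambda(\gamma)z_{v'}^{-1}$ its \emph{corrected label}. Along the boundary this is the subword of $\theta(W)$ from $v$ to $v'$. Label $\Sigma_0$ by $\theta$, and use the $z_v$ to change its marked points so that it spans $F$. An arc across the $i$th handle, between the images of corresponding stations in the two occurrences of $w_i$, then has corrected label $1$.

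Call an arc between boundary points \emph{essential} if it is not homotopic into the boundary relative to its endpoints.

\begin{lemma}\label{lem:far}
For each special point $x$, of rank $q$, there is a marked point $y_x\in\partial\Sigma_0$ such that every essential arc from $y_x$ to a marked point of $\partial\Sigma_0$ has length at least $q/c_1-c_2$. The distances along $F$ between the points $y_x$ tend to infinity with $N$.
\end{lemma}

\begin{proof}
Lift the disk of $\Sigma_0$ to the universal cover. Map each marked point of the cover to the label of a path reaching it from this lift. Each boundary line of the cover then gives a path in $\Gamma_X(H)$ reading $F$ periodically. This path is within $O(1)$ of the image under $\theta$ of the corresponding line in the Cayley tree of the free group on the $A_i$.

Exactly $4n$ boundary lines meet the lifted disk. The $j$th of them, $L_j$, leaves it along $Y_j$ and $Y_{j+1}$. The endpoints of its image therefore lie in $O_j$ and $O_{j+1}$, and the Hausdorff distance from this image to a geodesic between them is bounded in terms of $\delta$. Any other line is separated from the lifted disk by a whole handle, so the distance from $1$ to its image tends to infinity, uniformly in the line.

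Let $x$ lie on $(\zeta_j,\zeta_{j+1})$. By $(*)$ there is a marked point on $L_j$ whose image is near $\phi(x)$, and at distance at least $q/c_1-c_2$ from the images of all other boundary lines. Let $y_x$ be its projection. An essential arc lifts to a path between different boundary lines, which gives the first claim. The points $y_x$ lie within $O(1)$ of different junctions between stretches, which gives the second.
\end{proof}

\subsection{Rigidity of the spanning surface}

Uniqueness of generic substitutions in Wicks forms is also an ingredient of the counting results of \cite{CCN}. We need the following version for our explicit words.

\begin{lemma}\label{lem:rigid}
Let $\Sigma$ carry a form for $F$, of genus at most $n$, whose ends have length at most $D$. Then there is a homeomorphism $\Sigma\to\Sigma_0$ which is the identity on the boundary, ignoring blank edges, and preserves the labels of paths between boundary marked points modulo $E$.
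\end{lemma}

\begin{proof}
Fix $i$ and one occurrence of $w_i^{\pm1}$. The word $w_i$ has more than $N^2$ symbols and there are at most $K(n)$ sides of bands. So some side meets the corresponding stretch in a segment of length at least $N^2/O(1)$. By \ref{H3}, points at equal distances along the two sides of this band are joined across it by arcs of length $O(1)$. Shrinking the segment by a factor $O(1)$, we may assume that the opposite segment also lies in a single stretch. Taking corrected labels, we find a subword $u$ of $w_i$, of length at least $N^2/O(1)$, and a subword $u'$ of some $w_j^{\pm1}$, with
\begin{equation}\label{eq:overlap}
u=gu'g',\qquad |g|_H,\ |g'|_H=O(1).
\end{equation}

For fixed $g\notin\Phi E$ and fixed $g'$, this equation has at most one solution $(u,u')\in\Phi\times\Phi$. For two solutions give $u_1u_2^{-1}\in\Phi\cap g\Phi g^{-1}$, and this group is trivial by \ref{it:DGO}, since $\Phi$ is torsion-free. Only finitely many pairs $(g,g')$ occur in \eqref{eq:overlap} as $N$ varies. So for large $N$ we have $g\in\Phi E$, and then also $g'\in\Phi E$.

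Let $g_0,g_0'$ be the projections of $g,g'$ to $\Phi$. Then $u=g_0u'g_0'$ in the free group $\Phi$. Hence $u=u_0vu_1$ and $u'=u_0'vu_1'$ as words, where $|v|\ge|u|-O(1)$ and $u_0=g_0u_0'$ in $\Phi$. The exponents of $b$ in $w_i$ are $O(N)$, so $v$ contains a subword $ab^la$. Such a subword occurs only once among all the words $w_j^{\pm1}$. Thus the two copies of $v$ occupy the same position in $w_i$, and are read in the same direction. The two sides of the band are disjoint, so these copies lie in the two different occurrences of $w_i^{\pm1}$.

Join corresponding stations in the middle of the two copies of $v$ by an arc $\gamma_i$ across the band. As $E$ commutes with $\Phi$, its corrected label is $gg_0^{-1}\in E$. The arcs $\gamma_1,\dots,\gamma_{2n}$ can be drawn disjointly: each joins points at the same distance, up to $O(1)$, along the sides of a band, and their endpoints are far apart.

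Compare $\gamma_i$ with the arc across the $i$th handle of $\Sigma_0$ having the same endpoints. Their labels agree modulo $E$. The band and the handle both match the direction of $w_i$ in one occurrence with its direction in the other. So the identity of the boundary extends to a homeomorphism between regular neighbourhoods of the union of the boundary and the arcs. In $\Sigma_0$ the complement of this neighbourhood is a disk. In $\Sigma$ it is therefore a connected surface with one boundary circle, and it is a disk because $\chi(\Sigma)\ge\chi(\Sigma_0)$. So the homeomorphism extends to $\Sigma$. Every path between boundary marked points is homotopic to a product of boundary edges and arcs $\gamma_i^{\pm1}$, so labels are preserved modulo $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\ref{it:nvf}]
The element $h$ has genus at most $n$. Theorem \ref{thm:decay} gives a form of that genus with ends of length at most $D$, so by Lemma \ref{lem:rigid} the genus is exactly $n$.

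Take any form for $F$ of genus $n$, on a surface $\Sigma$, with ends of length at most $D$. Let $x$ be a special point of rank $q$. Since $E$ is finite, Lemmas \ref{lem:far} and \ref{lem:rigid} show that every essential arc of $\Sigma$ from $y_x$ has length at least $q/c_1-c_3$. Any arc across a band, from one side to the other, is essential. Otherwise it would cut off a disk, and this disk would contain a disk region with only one end.

Given $s\ge1$, take $q=\lceil c_1(s+c_3+2\delta+1)\rceil$. The point $y_x$ lies on a side of a band, up to blank edges. Every arc across this band from $y_x$ has length at least $s+2\delta+1$. The band gives a geodesic quadrilateral in $\Gamma_X(H)$, so by \ref{H2} the point $y_x$ is within $2\delta$ of the opposite side or of an end. The first is impossible, so $y_x$ is within $2\delta$ of an end, of length $L$ say. It is then within $L+2\delta$ of both endpoints of this end. The endpoint on the opposite side shows that $L\ge s$. The other endpoint is within $D+2\delta$ of $y_x$ along $F$, as the side is geodesic.

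The points $y_x$ are far apart along $F$, so each end arises in this way from at most two special points. There are $\lfloor n4^{-q}\rfloor$ special points of rank $q$, and hence at least $\lfloor n4^{-q}/2\rfloor$ ends of length at least $s$. For a suitable constant $C$ this is at least $\lfloor ne^{-Cs}\rfloor$, for all $s\ge1$.
\end{proof}

\end{document}
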